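# Extending the Matrix Element Method beyond next-to-leading order: Calculating event weights from local subtraction at any order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how the weight of a given jet event can be obtained from a locally subtracted QCD calculation of any fixed order. The jets are standard anti-$k_t$, $k_t$ or Cambridge/Aachen jets, and the counterterms, their mappings and their integrals stay unchanged. The weight is an absolutely convergent integral over an explicit parameterisation of the radiation, with no slicing parameter and no smearing bias. We assume that the underlying subtraction converges, that its terms diverge at most logarithmically, and that they satisfy a mild regularity condition. We derive these assumptions from the published properties of dipole subtraction at next-to-leading order (NLO) and of sector subtraction at next-to-next-to-leading order (NNLO). This gives NNLO event weights for the Matrix Element Method. The work is analytic and contains no numerical results.

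## 1 Introduction

The Matrix Element Method [1] builds a likelihood from the differential cross section evaluated at each recorded event. It is therefore only as accurate as these event weights. Histograms of jet observables are now commonly computed at NNLO, while weights for given jet events have remained at NLO.

NLO weights were first obtained for colourless final states [2]. Martini and Uwer [3] extended them to massive coloured final states (see also [4]). They used a $3\to2$ clustering based on the Catani–Seymour mappings [5], together with phase space slicing. Baumeister and Weinzierl [6] allowed arbitrary jet algorithms, at the price of solving a nonlinear system at each integration point. Explicit parameterisations for conventional jets followed in [7,8,9].

These constructions treat one additional parton. The implementations for jets that we know use slicing, and [9] names a compatible subtraction method as an open problem. Two recent proposals, both at NLO, are based on POWHEG [10,11]. The first of them uses local subtraction at POWHEG's own underlying Born kinematics.

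To go further, two problems must be solved:

1. The phase space of any number of partons must be factorised into jet variables and radiation variables. A change of the jet variables must not distort soft and collinear configurations.
2. In a subtraction scheme an event and its counter-events have different jet momenta, so a delta function in these momenta separates terms that have to cancel. The mappings cannot simply be adjusted, because the integrated counterterms depend on them. For this reason [3] concluded that dipoles cannot be combined point by point with the real corrections.

In this article we solve both. For the first, we let a small angular cluster in each jet absorb any change of the jet momentum through a linear map. For the second, we add and subtract a smooth kernel whose width shrinks in the infrared limits. The kernel is an ordinary observable, so the existing counterterms cancel for it. The difference between kernel and delta function is finite for each term separately. The sum of the two parts is exact.

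Some related work should be mentioned. Giele [12] formulated NNLO jet weights for lepton colliders with a modified clustering. Kosower and Page [13] decompose real-emission integrands with a theoretical jet algorithm. NNLO calculations at fixed Born kinematics also exist when that kinematics is defined by the projection used in the calculation, as in [14,15]. Gambhir and Larkoski [16] obtain positive weights by smearing, with a power-suppressed bias. To our knowledge, none of these yields the exact NNLO weight for standard jets from an unmodified subtraction scheme.

Our method borrows three ideas from elsewhere. Kernel smoothing combined with a decomposition into levels is used in multilevel density estimation [17]. Trading a bound for smooth test functions against a bound on the variation of a density is the idea behind inequalities of Hardy–Landau–Littlewood type [18]. We also use standard multichannel integration [19].

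Section 2 states and proves the master formula, and section 3 constructs the parameterisation it needs. Section 4 tests the formula in a solvable model. Section 5 applies it at NLO and NNLO, and section 6 concludes.

## 2 Formalism

### 2.1 Matrix Element Method and event weights

We consider hadronic collisions, in units in which the collider energy is one. Lepton collisions are treated in section 3.3. A configuration $\Phi$ is a list of $m$ on-shell final-state particles with three-momenta $p_i$ and energies $E_i$. These fix the incoming momentum fractions. We use the measure

$$
d\Phi=\delta^{(2)}\Big(\sum_i p_i^\perp\Big)\prod_{i=1}^m d^3p_i ,\tag{2.1}
$$

and count all other factors, including parton distributions, as part of the weights.

The jet algorithm and the cuts either reject $\Phi$ or return $n$ labelled objects. These are disjoint sets $\pi_j$ of particles with momenta $J_j=\sum_{i\in\pi_j}p_i$. An object either contains one identified massive or colourless particle, or it is a *light jet* of massless partons with $|J_j^\perp|\ge p_{\min}$. All remaining particles are integrated over, subject to any veto. Following [7], the event variables are

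$$
X(\Phi)=(J_1^z,J_2,\dots,J_n)\in\mathbb R^D,\qquad D=3n-2. \tag{2.2}
$$

They fix neither the jet masses nor the transverse recoil.

Let $\sigma[O]$ be the fixed-order prediction for a function $O$ of these variables. Throughout, any function of $X(\Phi)$ is set to zero if $\Phi$ is rejected. The event weight is the function $W$ for which

$$
\sigma[O]=\int dx\,W(x)\,O(x) \tag{2.3}
$$

for all smooth $O$. The likelihood of a sample is $\prod_e W(x_e)/\sigma[1]$, after convolution with a transfer function if desired. Finite contributions with pure Born kinematics, such as the two-loop remainder at NNLO, enter $W$ as at leading order. We set them aside.

### 2.2 Local subtraction

A locally subtracted calculation has the form

$$
\sigma[O]=\int_\Omega d\omega\sum_{\alpha=1}^{A}w_\alpha(\omega)\,O(X_\alpha),\qquad X_\alpha=X(\Phi_\alpha(\omega)). \tag{2.4}
$$

Here $\Omega$ is the union of all integration regions, and $\alpha$ labels the event and its counter-events. Each term has its own coordinates $\omega\leftrightarrow(\Phi,r)$, with $\Phi=\Phi_\alpha(\omega)$ and

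$$
w_\alpha\,d\omega=u_\alpha(\Phi,r)\,d\Phi\,dr .
$$

We set $u_\alpha=0$ outside the range of these coordinates. For the real event $r$ is absent. For a dipole it consists of the three dipole variables.

Let $\tau(\omega)\in(0,1]$ be the variable on which one would place a technical cut, for example the smallest invariant. We divide $\Omega$ into shells

$$
\Omega_k=\{2^{-k-1}<\tau\le2^{-k}\},\qquad k=0,1,\dots
$$

and write $u_{\alpha k}$ for $u_\alpha$ restricted to $\Omega_k$ and to accepted configurations.

Two configurations are called *similar* if the energies of their massless partons, the angles between these partons, and their angles to the beams all agree within a factor of two. Let $\mathcal N$ be the set of configurations with all $|p_i|\le2$ that are similar to an accepted one. Constants $C$ never depend on $k$. We make three assumptions.

**(A1) The subtraction converges.** There are $a>0$ and an integer $s\ge1$ such that

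$$
\int_{\Omega_k}d\omega\,\Big|\sum_\alpha w_\alpha O(X_\alpha)\Big|\le C\,2^{-ak}\,\|O\|_{C^s}. \tag{2.5}
$$

The norm is the supremum of $O$ and its first $s$ derivatives. This assumption includes infrared safety of the event definition.

**(A2) Each term diverges at most logarithmically.** There are positive functions $U_{\alpha k}(\Phi,r)$ that change by at most a factor $C$ between similar configurations at fixed $r$. For some $\delta>0$ and $\nu\geq0$ they satisfy

$$
\int_{\mathcal N}d\Phi\int dr\,\Big(U_{\alpha k}+|u_{\alpha k}|^{1+\delta}\,U_{\alpha k}^{-\delta}\Big)\le C(1+k)^\nu. \tag{2.6}
$$

In the simplest case $U_{\alpha k}\ge|u_{\alpha k}|$ is the usual power-counting bound. The exponent $\delta$ leaves room for additional integrable singularities, such as thresholds.

**(A3) The integrand is tame.** The functions $u_\alpha$ and $\tau$, the clustering and the cuts are definable in an o-minimal structure.

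One such structure is $\mathbb R_{\rm an,exp}$ [20,21]. It contains algebraic functions, logarithms, exponentials and analytic functions on compact boxes, and it is closed under composition and under cuts by inequalities. It also contains amplitudes of fixed loop order [22]. We use only one consequence, which follows from the monotonicity and cell decomposition theorems [20]. As a function of one variable, a definable function has at most $N$ monotonic pieces, with $N$ independent of all other variables.

### 2.3 The master formula

Section 3 divides the accepted configurations into finitely many channels $c$ with indicator functions $\Theta_c$. It gives definable parameterisations $\Phi=\Phi_c(x,\xi)$ with two properties.

**(P1)** The parameterisation is one-to-one, with $d\Phi=\mathcal J_c\,dx\,d\xi$. Wherever $\Theta_c=1$, we have $X(\Phi_c(x,\xi))=x$.

**(P2)** There is $\varrho>0$ with the following property. If $\Theta_c=1$ at $(x,\xi)$ and $|x'-x|\le\varrho$, then $\Phi_c(x',\xi)$ lies in $\mathcal N$ and is similar to $\Phi_c(x,\xi)$. The two Jacobians agree within a factor of two.

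With $\zeta=(\xi,r)$ we define

$$
g_{\alpha ck}(x,\zeta)=\Theta_c\,\mathcal J_c\,u_{\alpha k}\big(\Phi_c(x,\xi),r\big). \tag{2.7}
$$

Choose a smooth kernel $h\ge0$ with unit integral and support in $[-1,1]^D$, and put $h_\eta(y)=\eta^{-D}h(y/\eta)$. In shell $k$ we use the width

$$
\eta_k=\eta_0\,2^{-\beta k}\quad(0<\beta<a/s),\qquad\text{or}\qquad \eta_k=\eta_0\,2^{-\sqrt k}, \tag{2.8}
$$

with $0<\eta_0\le1$. The second choice needs no knowledge of the exponents in (A1) and (A2). Finally, let

$$
S_k(x,\omega)=\sum_\alpha w_\alpha\,h_{\eta_k}(x-X_\alpha),\qquad
f_k(x,\omega)=\frac{S_k(x,\omega)}{\sum_\alpha|w_\alpha|\,h_{\eta_k}(x-X_\alpha)} . \tag{2.9}
$$

The ratio $f_k$ lies in $[-1,1]$. It measures how well event and counter-events cancel for the kernel.

**Theorem.** *Assume (A1)–(A3), (P1) and (P2). Then the event weight exists as an integrable function, and for almost every $x$*

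$$
W(x)=\sum_{k\ge0}\sum_{\alpha,c}\int d\zeta\int dv\,h(v)\,I_{\alpha ck}, \tag{2.10}
$$

$$
I_{\alpha ck}=g_{\alpha ck}(x,\zeta)-g_{\alpha ck}(x_v,\zeta)+\big|g_{\alpha ck}(x_v,\zeta)\big|\,f_k(x,\omega).
$$

*Here $x_v=x-\eta_kv$, and $\omega$ is the point whose $\alpha$-th term has coordinates $(\Phi_c(x_v,\xi),r)$. The sums and integrals converge absolutely. More precisely, with $\gamma=\delta/(1+\delta)$,*

$$
\int dx\sum_{\alpha,c}\int d\zeta\,dv\,h(v)\,|I_{\alpha ck}|\;\le\; b_k\equiv C\Big[2^{-ak}\eta_k^{-s}+(1+k)^\nu\eta_k^{\gamma}\Big]. \tag{2.11}
$$

*The result does not depend on $h$ or on the widths.*

For either choice in (2.8), $b_k$ falls faster than any power of $k$. Stopping the sum at $k=K$ changes $W$ by at most $\sum_{k>K}b_k$ in the $L^1$ norm.

### 2.4 Derivation

We fix $k$, write $\eta=\eta_k$, and drop indices where possible.

**Step 1: the formula is exact in each shell.** Since $|u|\le U+|u|^{1+\delta}U^{-\delta}$, assumption (A2) makes each $u_{\alpha k}$ integrable. By (P1),

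$$
W_k(x)=\sum_{\alpha,c}\int d\zeta\,g_{\alpha ck}(x,\zeta)
$$

is the density of the contribution of $\Omega_k$ to (2.4). The same change of variables, with $X_\alpha=x_v$, gives

$$
\sum_{\alpha,c}\int d\zeta\,dv\,h(v)\,g(x_v,\zeta)=\int_{\Omega_k}d\omega\,S_k(x,\omega). \tag{2.12}
$$

For any bounded function $\chi(\omega)$ it also gives

$$
\sum_{\alpha,c}\int d\zeta\,dv\,h(v)\,|g(x_v,\zeta)|\,\chi=\int_{\Omega_k}d\omega\,\chi\sum_\alpha|w_\alpha|\,h_\eta(x-X_\alpha). \tag{2.13}
$$

For $\chi=f_k$ the right-hand sides of (2.12) and (2.13) agree. The second and third terms of $I$ therefore cancel after integration, and shell $k$ of (2.10) equals $W_k(x)$.

**Step 2: the third term is small.** By (2.13) with $\chi=|f_k|$, its absolute integral is $\int_{\Omega_k}d\omega\,|S_k(x,\omega)|$.

Take lattice points $x_l\in x_0+2\eta\,\mathbb Z^D$ and signs $\epsilon_l=\pm1$, and form the observable

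$$
O_\epsilon(y)=\eta^D\sum_l\epsilon_l\,h_\eta(x_l-y).
$$

The bumps do not overlap, so $\|O_\epsilon\|_{C^s}\le C\eta^{-s}$. Moreover,

$$
\sum_\alpha w_\alpha O_\epsilon(X_\alpha)=\eta^D\sum_l\epsilon_l\,S_k(x_l,\omega).
$$

At fixed $\omega$, at most $A$ of the numbers $S_l=S_k(x_l,\omega)$ are non-zero. The average of $|\sum_l\epsilon_lS_l|$ over independent signs is at least $\max_l|S_l|\geq A^{-1}\sum_l|S_l|$. Averaging (2.5) over the signs thus gives

$$
\eta^D\sum_l\int_{\Omega_k}d\omega\,|S_k(x_l,\omega)|\le C\,2^{-ak}\eta^{-s}.
$$

We now average $x_0$ over one lattice cell and obtain

$$
\int dx\int_{\Omega_k}d\omega\,|S_k(x,\omega)|\le C\,2^{-ak}\eta^{-s}. \tag{2.14}
$$

**Step 3: the difference of the first two terms is small.** We show that

$$
\int dx\,d\zeta\,\big|g(x,\zeta)-g(x-y,\zeta)\big|\le C(1+k)^\nu|y|^\gamma . \tag{2.15}
$$

Put $L=\varrho/(3\sqrt D)$. For $|y|>L$, the bound follows from $\int|g|\le C(1+k)^\nu$. For $|y|\le L$, the triangle inequality lets us take $y$ along a coordinate axis.

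Tile $\mathbb R^D$ with cubes $B$ of side $L$. Let $B^*$ be the concentric cube of side $3L$, which has diameter $\varrho$. Fix $\zeta$ and put $G=\mathcal J_cU_{\alpha k}$. If $\Theta_c$ vanishes on $B^*$, the cube $B$ does not contribute. Otherwise (P2) and (A2) show that all configurations in $B^*$ lie in $\mathcal N$, and that $\bar G\le G\le C\bar G$ there for some constant $\bar G$.

For $M>0$, write $g=g'+g''$ on $B^*$, where $g'$ is $g$ clipped to the interval $[-M\bar G,M\bar G]$. Apply (A3), treating $2^{-k}$ as a real parameter. Along any line parallel to $y$, the function $g$ has at most $N$ monotonic pieces, with $N$ independent of the line, of $\zeta$ and of $k$. The same holds for $g'$, so its total variation along the line is at most $CM\bar G$.

A function $\varphi$ of one variable obeys $\int dt\,|\varphi(t)-\varphi(t-y)|\le|y|\operatorname{Var}\varphi$. Hence

$$
\int_Bdx\,|g'(x)-g'(x-y)|\le CM|y|\int_{B^*}dx\,G .
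$$

Wherever $g''\ne0$ we have $|g|>M\bar G$, and so

$$
|g''|\le CM^{-\delta}|g|^{1+\delta}G^{-\delta}.
$$

Now sum over the cubes, noting that almost every point lies in $3^D$ of the $B^*$. Integrate over $\zeta$ and use (P1) and (2.6). The left-hand side of (2.15) is then at most

$$
C(1+k)^\nu\big(M|y|+M^{-\delta}\big).
$$

The choice $M=|y|^{-1/(1+\delta)}$ proves (2.15). This argument allows for the discontinuities caused by the jet algorithm and the cuts.

**Step 4: summation.** Equation (2.14), together with (2.15) for $y=\eta v$, gives (2.11). Since $\sum_kb_k<\infty$, Tonelli's theorem shows that (2.10) converges absolutely for almost every $x$. The series $\sum_kW_k$ also converges in $L^1$. For smooth $O$ we therefore have $\int WO=\sum_k\int W_kO=\sigma[O]$. The functions $W_k$ do not involve the kernel, which completes the proof. ∎

### 2.5 Monte Carlo evaluation

Equation (2.10) is an integral at fixed $x$ and contains no narrow peak. If $|u_{\alpha k}|\le U_{\alpha k}$ and $\eta_0\sqrt D\le\varrho/2$, it has an unbiased estimator of finite variance for almost every $x$.

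To see this, let $Z_x$ be the set of $\zeta$ for which $\Theta_c=1$ at some point within $\varrho/2$ of $x$. The integrand vanishes outside $Z_x$. On $Z_x$, property (P2) gives $|I|\le CG(x,\zeta)$. Averaging $G$ over the ball of radius $\varrho/2$ around $x$ and using (2.6) gives $\int_{Z_x}d\zeta\,G\le C(1+k)^\nu$.

Draw $k$ with probability proportional to $(1+k)^{-2}$, and $(\alpha,c)$ uniformly. Draw $v$ from $h$, and $\zeta\in Z_x$ with density proportional to $G$. The second moment is then at most

$$
C\sum_k(1+k)^{\nu+2}\sum_{\alpha,c}\int d\zeta\,dv\,h\,|I_{\alpha ck}| .
$$

By (2.11), its integral over $x$ is finite.

## 3 Phase space parameterisation

We need one property of the jet algorithm.

**(J)** There is an angle $\theta_0>0$ such that every massless parton within $\theta_0$ of the leading constituent of a light jet belongs to that jet.

The leading constituent is the one with the largest transverse momentum. The angle may depend on the cuts and on the maximal multiplicity. Appendix A proves (J) for the anti-$k_t$, Cambridge/Aachen and $k_t$ algorithms.

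A leading constituent has transverse momentum at least $p_{\min}/m$, so it stays away from the beams. We take $\theta_0$ smaller than $1/10$ and smaller than half of its minimal angle to the beams.

### 3.1 Channels and factorisation

In each object we select a subset $C_j\subset\pi_j$, called the *carrier*. If the object contains an identified particle, the carrier is that particle alone.

For a light jet, consider the $m$ annuli $2^{-t}\theta_0<\theta\le2^{1-t}\theta_0$, with $t=1,\dots,m$, around the leading constituent. At least one contains no massless parton. We take the first such annulus and let $C_j$ be the massless partons inside its inner boundary. By (J), $C_j\subset\pi_j$. By construction, each member of $C_j$ is at an angle of at least $2^{-m}\theta_0$ from the beams and from all massless partons outside $C_j$.

Let $e_j$ be the vector among $\pm\hat x,\pm\hat y,\pm\hat z$ that is closest to the leading constituent. Then $e_j\cdot p_i\ge|p_i|/2$ for all $i\in C_j$. A channel $c$ is a choice of all $\pi_j$, $C_j$ and $e_j$.

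Let $Q_j$ be the total momentum of the carrier, and write

$$
p_i=z_iQ_j+q_i\quad(i\in C_j),\qquad \sum_{i\in C_j}z_i=1,\quad\sum_{i\in C_j}q_i=0,\quad e_j\cdot q_i=0. \tag{3.1}
$$

The radiation variables $\xi$ are the independent $z_i$ and $q_i$, together with the momenta of all particles outside the carriers. Given $x$ and $\xi$, the configuration follows from (3.1) and

$$
J_1^\perp=-\sum_{j\ge2}J_j^\perp-\sum_{i\notin\cup_j\pi_j}p_i^\perp,\qquad
Q_j=J_j-\sum_{i\in\pi_j\setminus C_j}p_i . \tag{3.2}
$$

Energies follow from the mass-shell conditions, so no equation has to be solved. The function $\Theta_c$ is evaluated by running the jet algorithm on the result.

For the Jacobian, first replace one momentum in each carrier by $Q_j$, and then $Q_j$ by $J_j$. Both steps have unit Jacobian. The delta function in (2.1) removes $J_1^\perp$. At fixed $Q_j$, each remaining member of $C_j$ has $d^3p_i=(e_j\cdot Q_j)\,dz_i\,d^2q_i$. Therefore

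$$
d\Phi=\mathcal J_c\,dx\,d\xi,\qquad \mathcal J_c=\prod_j(e_j\cdot Q_j)^{|C_j|-1}, \tag{3.3}
$$

where a carrier with one particle contributes a factor of one. For carriers with several particles, the map is one-to-one in the region $e_j\cdot Q_j>0$. This proves (P1) for any multiplicity.

### 3.2 Soft and collinear limits

Change $x$ to $x'$ at fixed $\xi$. By (3.2), each $Q_j$ changes by a vector $V_j$ with $|V_j|\le C|x'-x|$. Particles outside the carriers do not move. Moving an identified particle does not affect similarity.

In the carrier of a light jet we have $z_i=e_j\cdot p_i/e_j\cdot Q_j$, so all momenta undergo the same linear map,

$$
p_i\to\Big(1+\frac{V_j\,e_j^{T}}{e_j\cdot Q_j}\Big)p_i . \tag{3.4}
$$

Since $e_j\cdot Q_j\ge p_{\min}/(2m)$, this map differs from the identity by $O(|x'-x|)$. It changes energies and mutual angles inside the carrier by *relative* amounts of that order, however small they are.

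The angles to other partons and to the beams change by absolute amounts of the same order. These angles are at least $2^{-m}\theta_0$, so their relative change is also small. The same is true of $\mathcal J_c$. Property (P2) follows for sufficiently small $\varrho$.

### 3.3 Lepton collisions

Here $d\Phi=\delta^{(3)}(\sum p_i)\,\delta(1-\sum E_i)\prod d^3p_i$. There are no beam directions, and the definitions above use $|p|$ in place of transverse momentum.

Fix a unit vector $e_0$, put $\Lambda=e_0\cdot J_2$, and include $\Lambda\ge p_{\min}$ among the cuts. The event variables are the $3n-4$ free components of $(J_2,\dots,J_n)/\Lambda$.

Write $p_i=\Lambda p_i'$ and apply section 3.1 to the primed momenta, with $J_1'$ fixed by three-momentum conservation. As in RAMBO [23], $\Lambda$ is the unique solution of

$$
\sum_i(\Lambda^2|p_i'|^2+m_i^2)^{1/2}=1 .
$$

For massless particles the solution is explicit. The rescaling contributes $\Lambda^{3m-4}d\Lambda$, and integrating the energy delta function gives

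$$
\mathcal J_c=\frac{\Lambda^{3m-3}}{\sum_i|p_i|^2/E_i}\prod_j(e_j\cdot Q_j')^{|C_j|-1}. \tag{3.5}
$$

The denominator is bounded from below on accepted configurations. Hence $\Lambda$ changes by a relative amount $O(|x'-x|)$, and (P1) and (P2) hold for any algorithm with property (J). For $e^+e^-\to t\bar t$, the example studied in [3], both carriers are top quarks and (J) is not needed.

## 4 Consistency checks

A one-dimensional model can be solved exactly. Let $\omega=(b,\rho)$ with $0<\rho<1$ and $\tau=\rho$. The event has $X=b+\rho$ and weight $B(b)/\rho$. The counter-event has $X=b$ and weight $-B(b)/\rho$. The function $B\neq0$ is piecewise polynomial with compact support. Assumption (A1) holds with $a=s=1$, and the exact weight is

$$
W(x)=\int_0^1\frac{d\rho}{\rho}\,\big[B(x-\rho)-B(x)\big]. \tag{4.1}
$$

Let $B_k=h_{\eta_k}*B$. By (2.12) and (2.13), shell $k$ of the master formula is

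$$
\int_{2^{-k-1}}^{2^{-k}}\frac{d\rho}{\rho}\Big\{(B-B_k)(x-\rho)-(B-B_k)(x)+\big[B_k(x-\rho)-B_k(x)\big]\Big\}. \tag{4.2}
$$

The kernel drops out, and the sum over $k$ reproduces (4.1).

The model also shows that the conditions of the theorem are needed.

- For $\beta=0$, the second term in (4.2) is the same in every shell. Its sum diverges wherever $B_0(x)\ne B(x)$.
- For $\beta\ge1$, the left-hand side of (2.14) is $\|B\|_1\int(d\rho/\rho)\,\|h_{\eta_k}(\cdot-\rho)-h_{\eta_k}\|_1$. This does not tend to zero, because $\rho/\eta_k\ge1/2$. The range $0<\beta<a/s$ is therefore sharp here.
- If $B$ jumps at $x_0$, then $W$ diverges like $\ln(x-x_0)$ as $x$ approaches $x_0$ from above. This is a Sudakov shoulder [24]. Fixed-order weights can thus be unbounded, and the restriction to almost every $x$ cannot be dropped in general.

## 5 Application

We now check the assumptions for two established schemes in hadronic collisions. We take the published convergence and factorisation properties of these schemes as input and do not rederive them.

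### 5.1 Common ingredients

A function is called *constructible* if it is a sum of products of globally subanalytic functions and logarithms of positive such functions. Globally subanalytic functions are those definable from analytic functions on compact boxes. Constructible functions are definable in $\mathbb R_{\rm an,exp}$, and the class is closed under integration [25].

Up to NNLO, all terms with radiation are constructible:

- Tree amplitudes and mappings are algebraic, apart from trigonometric functions of bounded angles.
- One-loop amplitudes add only logarithms and dilogarithms.
- We take the coupling and the parton distributions to be piecewise analytic on the compact range probed, as interpolation grids are.
- The jet algorithms and the usual cuts are subanalytic, since only rapidity differences up to $R$ matter in the clustering.

This establishes (A3). Appendix B shows that for constructible integrands, (A1) follows from absolute convergence of (2.4) for polynomial observables. That convergence is the defining property of a local subtraction scheme.

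For (A2) we use

$$
\mathcal U_\lambda(\Phi)=\sum_{\text{orderings}}\prod_i\bigg[\frac1{(E_i+\lambda)^3}\sum_{l}\frac1{(\theta_{il}+\lambda)^2}\bigg], \tag{5.1}
$$

$$
U_{\alpha k}=C(1+k)^{\nu_0}\,\mathcal U_\lambda(\Phi)\prod_j\Big[\frac1{r_j+\lambda}+\frac1{1-r_j+\lambda}\Big]. \tag{5.2}
$$

Here $i$ runs over the massless partons, and $l$ runs over the beams and the partons that precede $i$ in the ordering. The variables $r_j$ are scaled to $[0,1]$, and $\lambda=2^{-k_0k}$ for a constant $k_0$. The function (5.2) changes by a bounded factor between similar configurations.

To integrate it over $\mathcal N$, we first remove the delta function in (2.1). If there is an identified particle, its transverse momentum absorbs the delta function. Otherwise we average over the shifts $p_i^\perp\to p_i^\perp+|p_i^\perp|\,v$ with small $v$. These preserve similarity and change the total transverse momentum by $v\sum_i|p_i^\perp|$. The sum $\sum_i|p_i^\perp|$ is bounded from below, so the delta function may be replaced by a constant.

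We then integrate over the partons in reverse order. Each gives at most $C\ln^2(2/\lambda)$, and each $r_j$ gives at most $C\ln(2/\lambda)$. The integral of $U_{\alpha k}$ is therefore bounded by a power of $1+k$.

### 5.2 Dipole subtraction at NLO

Consider massless partons, and let $\tau$ be the smallest invariant of the real configuration. An accepted real configuration has at most one unresolved parton $i$. By soft and collinear factorisation [5], the squared matrix element is bounded by $C/(E_i^2\theta^2)$, where $\theta$ is the smallest angle between $i$ and another parton or a beam. The measure supplies a further factor $1/E_i$.

A dipole is evaluated at an accepted Born configuration, where the matrix element is bounded. Its kernel times its phase space factor is bounded by $C/[y\,z(1-z)]$ for a final-state emitter and spectator. The other three types obey the corresponding bound in their own variables.

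In $\Omega_k$, all the singular factors above are at least of order $2^{-k}$. Thus $|u_{\alpha k}|\le U_{\alpha k}$ with $k_0=1$, and the theorem applies to the unmodified Catani–Seymour scheme.

For a dipole, the configuration $\Phi$ is just the Born point with variables $x$ if all Born particles are observed, and $\zeta$ consists of the three dipole variables. Each dipole keeps its own mapping, so the integrated dipoles are unchanged. This removes the obstruction noted in [3].

### 5.3 Sector subtraction at NNLO

In FKS subtraction [26] and its NNLO extension, sector-improved residue subtraction [27], the contributions with radiation are finite sums of integrals

$$
\int db\prod_{i=1}^{N_s}d\rho_i\Big[\frac{\ln^{l_i}\rho_i}{\rho_i}\Big]_+F(b,\rho)\,O\big(X(\Phi(b,\rho))\big),\qquad N_s\le4 . \tag{5.3}
$$

The variables $b$ are regular. In the real-virtual part the subtraction terms contain additional logarithms. Massive partons are allowed. We use three properties of this construction:

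1. The subtracted integrals converge absolutely for infrared-safe observables.
2. The function $F$ and its limits are bounded up to powers of $\ln\rho_i$. Integrable power singularities in $b$ are also allowed; they are covered by $\delta$ in (2.6).
3. Vanishing energies and angles are monomials in the $\rho_i$, up to factors that are regular in $\rho$. The measure $db\prod_id\rho_i/\rho_i$ is, up to bounded factors, $(dE/E)(d^2\theta/\theta^2)$ for each unresolved parton times a regular measure.

A term $\alpha$ is a sector together with a subset of the $\rho_i$ that are set to zero. We take $\tau=\min_i\rho_i$. Property 1 and appendix B give (A1). By property 2, each term is bounded in $\Omega_k$ by a power of $1+k$ times $\prod_i1/\rho_i$.

Setting variables to zero removes soft partons and merges collinear ones. The variables that describe the removed or merged partons form $r$. By property 3, the logarithmic measure then splits into two kinds of factors. Each unresolved parton that survives in $\Phi_\alpha$ contributes $d^3p/(E^3\theta^2)$, and each singular variable in $r$ contributes $dr_j/r_j$. In $\Omega_k$ these energies, angles and variables are at least of order $2^{-k_0k}$ for some $k_0$. This is the bound (5.2), so (A2) holds.

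**The NNLO event weight for standard jets is therefore the sum of the finite terms with Born kinematics and of (2.10), with $\alpha$ running over the terms of the existing sector subtraction.** No new counterterm has to be constructed or integrated.

## 6 Conclusion

We have derived a formula for the weight of a given jet event at any fixed order for which a local subtraction scheme with properties (A1)–(A3) is available. It uses the standard recombination of momenta and an explicit parameterisation that is valid for any number of emissions. It has no slicing error and no smearing bias. With dipoles it gives NLO weights, and with sector subtraction it gives NNLO weights. To our knowledge, the latter were not available before for standard jets.

The result has limits. For other schemes, and beyond NNLO, the three assumptions remain to be checked. The explicit parameterisation covers event variables built from the jet three-momenta. The weights are those of fixed-order perturbation theory and need not be positive. We have proved convergence and, for bounded regulated integrands, finite variance. The practical efficiency of (2.10) can only be established by an implementation.

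## A Property (J) for generalised $k_t$ algorithms

The distances are [28]

$$
d_{il}=\min(P_i^{2\kappa},P_l^{2\kappa})\,\Delta_{il}^2/R^2,\qquad d_{iB}=P_i^{2\kappa}.
$$

Here $P$ is the transverse momentum, $\Delta$ is the distance in rapidity and azimuth, and $\kappa=-1,0,1$. We take $R\le\pi/2$. For $\kappa=1$ we assume that all clustered particles are massless.

A merging requires $\Delta_{il}\le R$. The merged transverse momentum is therefore at least $\max(P_i,P_l)$, and at least $(P_i+P_l)/\sqrt2$. The merged rapidity and azimuth lie between those of the two parts, so neither part moves by more than $\Delta_{il}$.

Let pseudojet 1 contain the leading constituent, so that $P_1\ge p_{\min}/m$. Let pseudojet 2 contain a nearby massless parton. The leading constituent has bounded rapidity, so a small angle implies a small initial distance $\Delta=\Delta_{12}$. While 1 and 2 are distinct, any step that is executed has $d\le d_{12}$.

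**Case $\kappa\le0$.** We have $d_{12}\le C\Delta^2$. All transverse momenta are at most one, so $d_{iB}\ge1$ and $d_{il}\ge\Delta_{il}^2/R^2$. For small $\Delta$ no pseudojet is removed, and every merging bridges a distance of at most $C\Delta$.

**Case $\kappa=1$.** For $\Delta<R$, neither 1 nor 2 is removed. Suppose that $i\in\{1,2\}$ merges with a third pseudojet $l$. Then $\min(P_i,P_l)\Delta_{il}\le P_i\Delta$. If $P_l\ge P_i$, pseudojet $i$ moves by at most $\Delta$. Otherwise its shifts in azimuth and rapidity obey

$$
\tan|\delta\phi|\le\frac{P_l}{P_i}|\phi_i-\phi_l|,\qquad
\tanh|\delta y|\le\frac{m_{T,l}}{m_{T,i}}\sinh|y_i-y_l| .
$$

Each merging raises the largest ratio $m_T/P$ by at most a factor $(2\cosh R)^{1/2}$. Hence $m_{T,l}\le CP_l$, while $m_{T,i}\ge P_i$. The shift is therefore at most $C(P_l/P_i)\Delta_{il}\le C\Delta$.

In both cases each step multiplies $\Delta$ by at most a fixed factor, and there are at most $m$ steps. If the initial angle is small enough, 1 and 2 are merged before either is removed. ∎

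## B Absolute convergence implies (A1)

Assume that the $w_\alpha$ are constructible, and that the $X_\alpha$ and the acceptance regions are globally subanalytic. Assume also that the volume of $\Omega_k$ falls like a power of $2^{-k}$, as it does for the choices of $\tau$ in section 5. Finally, suppose that

$$
M_\mu(\omega)=\sum_\alpha w_\alpha X_\alpha^\mu
$$

is integrable for every monomial $X^\mu$ of degree less than $A$. We show that (A1) holds with $s=A$.

Cluckers and Miller [29, Theorem 1.3] prove that the exponents $p$ for which a constructible function lies in $L^p$ form an open interval. Hence each $M_\mu$ lies in $L^{p}$ for some $p>1$. Hölder's inequality then gives

$$
\int_{\Omega_k}d\omega\,|M_\mu|\le C2^{-ak}
$$

for some $a>0$.

We pass from monomials to general $O$ by Kergin interpolation [30]. Fix $\omega$, and let $y_1,\dots,y_{A'}$, with $A'\le A$, be the accepted points $X_\alpha$. Write

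$$
O(y)=O(y_1)+\sum_{j=1}^D(y-y_1)_j\,O_j(y),\qquad O_j(y)=\int_0^1dt\,\partial_jO\big(y_1+t(y-y_1)\big).
$$

Here $\|O_j\|_{C^{s-1}}\le\|O\|_{C^s}$. Expand each $O_j$ in the same way about $y_2$, and continue up to $y_{A'}$. The final remainder vanishes at every $y_l$.

The other terms form a polynomial of degree less than $A$. Its coefficients are bounded by $C\|O\|_{C^A}$, because the $y_l$ lie in a bounded region. Therefore

$$
\Big|\sum_\alpha w_\alpha O(X_\alpha)\Big|\le C\|O\|_{C^A}\sum_\mu|M_\mu(\omega)| .
$$

Integration over $\Omega_k$ gives (2.5). ∎

## References

[1] K. Kondo, J. Phys. Soc. Jap. 57 (1988) 4126.

[2] J. M. Campbell, W. T. Giele and C. Williams, arXiv:1204.4424.

[3] T. Martini and P. Uwer, JHEP 09 (2015) 083, arXiv:1506.08798.

[4] J. M. Campbell, W. T. Giele and C. Williams, arXiv:1311.5811.

[5] S. Catani and M. H. Seymour, Nucl. Phys. B 485 (1997) 291, hep-ph/9605323.

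[6] R. Baumeister and S. Weinzierl, arXiv:1612.07252.

[7] M. Kraus, T. Martini and P. Uwer, arXiv:1901.08008.

[8] T. M. Figy and W. T. Giele, arXiv:1806.09678.

[9] T. Chen, T. M. Figy and W. T. Giele, arXiv:1907.03893.

[10] U. Haisch, J. Linder, L. Schnell, M. Wiesemann and G. Zanderighi, arXiv:2606.11083.

[11] M. Tartarin and J. Stark, arXiv:2602.02303.

[12] W. T. Giele, arXiv:1504.02137.

[13] D. A. Kosower and B. Page, arXiv:2211.14156.

[14] M. Cacciari, F. A. Dreyer, A. Karlberg, G. P. Salam and G. Zanderighi, arXiv:1506.02660.

[15] W. He, X. Liu, Y. Liu and Z. Wang, arXiv:2609.36007.

[16] R. Gambhir and A. J. Larkoski, arXiv:2612.27372.

[17] M. B. Giles, T. Nagapetyan and K. Ritter, SIAM/ASA J. Uncertain. Quantif. 3 (2015) 267.

[18] V. I. Bogachev, E. D. Kosov and G. I. Zelenov, Trans. Amer. Math. Soc. 370 (2018) 4401.

[19] R. Kleiss and R. Pittau, Comput. Phys. Commun. 83 (1994) 141.

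[20] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press (1998), chapter 3.

[21] L. van den Dries, A. Macintyre and D. Marker, Ann. of Math. 140 (1994) 183.

[22] M. R. Douglas, T. W. Grimm and L. Schlechter, arXiv:2210.10057.

[23] R. Kleiss, W. J. Stirling and S. D. Ellis, Comput. Phys. Commun. 40 (1986) 359.

[24] S. Catani and B. R. Webber, hep-ph/9710333.

[25] R. Cluckers and D. J. Miller, Duke Math. J. 156 (2011) 311.

[26] S. Frixione, Z. Kunszt and A. Signer, Nucl. Phys. B 467 (1996) 399, hep-ph/9512328.

[27] M. Czakon, arXiv:1005.0274 and arXiv:1101.0642; M. Czakon and D. Heymes, arXiv:1408.2500.

[28] M. Cacciari, G. P. Salam and G. Soyez, arXiv:0802.1189.

[29] R. Cluckers and D. J. Miller, arXiv:1209.3439.

[30] P. Kergin, J. Approx. Theory 29 (1980) 278.
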